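\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Func}{Func}
\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\ActiveProj}{AProj}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\AWstar}{\cat{AWstar}}
\newcommand{\cOML}{\cat{COrtho}}
\newcommand{\AL}{\cat{Active}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A short proof that active lattices determine AW*-algebras}
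\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the theorem of Heunen and Reyes that
  AW*-algebras embed fully and faithfully into active lattices. The proof
  treats all AW*-algebras at once. It uses no type decomposition, no
  comparison of projections, no matrix coordinates, and no form of the
  theorems of Dye or Gleason. Its ingredients are a first-order expansion of
  exponentials, applied to elements that anticommute with a symmetry, and
  the Leibniz rule for commutators.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The projections of an AW*-algebra $A$ remember all of its commutative pieces:
from the lattice $\Proj(A)$ one can rebuild the set $N(A)$ of normal elements,
together with sums and products of commuting pairs. They do not remember the
order in which noncommuting elements are multiplied. Heunen and
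Reyes~\cite{heunenreyes} found a way to supply the missing information. They
enrich $\Proj(A)$ with the group $\Sym(A)$ generated by the symmetries $1-2p$,
acting by conjugation, and call the result the \emph{active lattice} of $A$.
Their main theorem says that this construction loses nothing, either about
algebras or about the morphisms between them.

\begin{theorem*}[Heunen--Reyes]
  Taking active lattices is a full and faithful functor. It therefore
  identifies the category of AW*-algebras, up to equivalence, with a full
  subcategory of the category of active lattices.
\end{theorem*}

The purpose of this article is to give a short proof, with no restriction on
the algebras or on the morphisms. The difficulty lies in fullness. A morphism
of active lattices yields a function $f \colon N(A) \to N(B)$ that is a
$*$-homomorphism on each commutative piece, is multiplicative on $\Sym(A)$, and
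preserves suprema of projections. One has to show that
\[
  d = f(a+b) - f(a) - f(b)
\]
vanishes for all self-adjoint $a,b \in A$. We do this in three steps.
\begin{itemize}
\item If $a$ anticommutes with a symmetry, then $e^{ia}$ is a product of two
  symmetries. Comparing exponentials shows that $f$ is linear on the elements
  anticommuting with any fixed symmetry $s$.
\item Every commutator $[x,s]$ is such an element. Together with the Leibniz
  rule, this gives $d\,f([t,s])=0$ for all symmetries $s$ and $t$.
\item Since $f$ preserves suprema, $d$ is then supported on the image of a
  commutative direct summand of $A$, where $f$ is additive to begin with.
\end{itemize}

\subsubsection*{Earlier work}

The proof in~\cite{heunenreyes} splits $A$ according to type. Away from type
$\mathrm{I}_2$, it writes the noncommutative summands as matrix algebras and
recovers the ring operations through the lattice polynomials of
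Dye~\cite{dye}. In type $\mathrm{I}_2$, it describes $\Sym(A)$ by determinants,
which requires diagonalizing matrices over commutative AW*-algebras, and then
factors each symmetry explicitly. Hamhalter~\cite{hamhalter} later removed the
equivariance hypothesis from the Dye-type theorem that occurs in the first
case; his proof invokes that theorem as well as Gleason's. The theorem of Bunce
and Wright~\cite{buncewright} gives linearity for von Neumann algebras without
type $\mathrm{I}_2$ summand, but it does not extend to AW*-algebras, because
quasitraces need not be linear (see~\cite{blackadarrordam} for an account of
the counterexample due to OpenAI).

Closest to our argument is a result of Flori and Fritz~\cite{florifritz}, which
builds on~\cite[Proposition~4.13]{heunenreyes}: a piecewise $*$-homomorphism
between C*-algebras that is multiplicative on \emph{all} unitaries extends to a
$*$-homomorphism. The comparison of exponentials in our first step is theirs.
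It cannot be applied to arbitrary $a$ and $b$ here, because $e^{ia}$ need not
belong to $\Sym(A)$. For instance, every element of $\Sym(\M_n(\C))$ has
determinant $\pm1$, and whether $\Sym(A)$ contains all unitaries in type
$\mathrm{II}_1$ was left open in~\cite{heunenreyes}. Our contribution is to
show that anticommuting elements suffice, so that nothing needs to be known
about the size of $\Sym(A)$. Two other ingredients are classical. Exponentials
of elements anticommuting with a symmetry describe the geodesics in spaces of
projections~\cite{portarecht}, and our use of the Leibniz rule is a standard
device from the Lie theory of rings~\cite{herstein}.

\subsubsection*{Structure of the paper}

Section~\ref{sec:pieces} collects the facts we need about commutative pieces of
AW*-algebras. Section~\ref{sec:activelattices} recalls active lattices and the
functor in question. These two sections serve to unpack the statement of the
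theorem. Their constructions come from~\cite{heunenreyes}, but no result of
that paper is assumed. Section~\ref{sec:fullness} contains the proof of
fullness.

\section{AW*-algebras and their commutative pieces}
\label{sec:pieces}

This section fixes terminology, and then checks that a morphism of projection
lattices extends to normal elements. All C*-algebras and $*$-homomorphisms are
unital.

\subsection*{AW*-algebras and Boolean subalgebras}

\begin{definition}
  A C*-algebra $A$ is an \emph{AW*-algebra} when each subset has right
  annihilator $pA$ for some projection $p$. The category $\AWstar$ has these as
  objects; its morphisms are the $*$-homomorphisms preserving arbitrary suprema
  of projections.
\end{definition}

We call a maximal commutative $*$-subalgebra a \emph{masa}. By Fuglede's
theorem, any set of commuting normal elements lies in a masa. We use two basic
facts about an AW*-algebra $A$, for which see~\cite{kaplansky}
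or~\cite[Sections~4 and~7]{berberian}:
\begin{itemize}
\item $\Proj(A)$ is a complete orthomodular lattice, with $p^\perp=1-p$;
\item each masa is the closed linear span of its projections.
\end{itemize}
A \emph{symmetry} is a self-adjoint unitary, that is, an element $1-2p$ with
$p \in \Proj(A)$. By the second fact, each masa is the closed linear span of
its symmetries, and hence so is $A$.

For $x \in A$, the \emph{support} $\RP(x)$ is the projection for which
$\RP(x)^\perp A$ is the right annihilator of $x$. Thus $x\RP(x)=x$, and $xy=0$
if and only if $\RP(x)y=0$. A projection $p$ satisfies $xp=0$ precisely when
$p \leq \RP(x)^\perp$. So for any family of projections $p_i$,
\begin{equation}\label{eq:sup}
  xp_i=0 \text{ for all } i \quad\iff\quad x\,\textstyle\bigvee_i p_i=0,
\end{equation}
and by taking adjoints the same holds with $x$ on the right.

Write $\cOML$ for the category of complete orthomodular lattices and functions
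preserving orthocomplements and all suprema. For an object $P$, let $\cC(P)$ be
the set of Boolean subalgebras of $P$ that are closed under all suprema in $P$.
For a Boolean algebra $C$, let $\Func(C)$ be the C*-algebra of continuous
functions on its Stone space. The projections of $\Func(C)$ are the elements of
$C$, and they span a dense subspace.

Let $C \in \cC(\Proj(A))$. Any $p,q \in C$ commute, because
$p=(p \wedge q)+(p \wedge q^\perp)$. A combination $\sum_k \lambda_k p_k$ of
nonzero orthogonal elements of $C$ has norm $\max_k |\lambda_k|$ both in
$\Func(C)$ and in $A$. The inclusion $C \subseteq A$ therefore extends to a
$*$-isomorphism from $\Func(C)$ onto the closed linear span $A_C$ of $C$.

Every masa $M$ is of this form, with $C=\Proj(M)$. Indeed, a supremum of
projections of $M$ is fixed under conjugation by the unitaries of $M$, so it
commutes with $M$, and lies in $M$ by maximality.

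\begin{lemma}\label{lem:support}
  If $C \in \cC(\Proj(A))$ and $x \in A_C$, then $\RP(x)$ is the supremum of
  the projections in $xA_C$. In particular $\RP(x) \in C$.
\end{lemma}
\begin{proof}
  Let $S \subseteq C$ be the set of projections in $xA_C$, and regard $x$ as a
  function on the Stone space of $C$. Given $\varepsilon>0$, cover the compact
  set where $|x| \geq \varepsilon$ by finitely many disjoint clopen sets, on
  each of which $x$ has no zeros and varies by at most $\varepsilon$. Their
  characteristic functions belong to $S$, and a linear combination of them is
  within $\varepsilon$ of $x$. So $x$ is in the closed linear span of $S$. As
  each element of $S$ is also a multiple of $x$, we have $xy=0$ if and only if
  $Sy=0$, which by~\eqref{eq:sup} means $(\bigvee S)y=0$.
\end{proof}

\subsection*{From projections to normal elements}

The definition of active lattices refers to the following construction
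of~\cite[Definition~2.11]{heunenreyes}, which glues the algebras $\Func(C)$
together in the manner of~\cite{vdbergheunen}.

\begin{definition}
  For $P$ in $\cOML$, let $F(P)$ be the disjoint union of the algebras
  $\Func(C)$ for $C \in \cC(P)$, modulo the equivalence relation generated by
  the maps $\Func(C) \to \Func(D)$ induced by inclusions $C \subseteq D$. Two
  classes are \emph{commeasurable} when they have representatives in a single
  $\Func(C)$. Adjoints, scalar multiples, and sums and products of
  commeasurable classes are computed on representatives.

  A morphism $h \colon P \to P'$ sends each $C \in \cC(P)$ to
  $h(C) \in \cC(P')$. The induced $*$-homomorphisms
  $\Func(C) \to \Func(h(C))$ are compatible with inclusions, and together
  define $Fh \colon F(P) \to F(P')$.
\end{definition}

Only the case $P=\Proj(A)$ matters for the theorem, and there $F$ is easy to
describe. A \emph{piecewise $*$-homomorphism} is a function $N(A) \to N(B)$
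whose restriction to each masa of $A$ is a $*$-homomorphism into $B$.

\begin{proposition}\label{prop:normal}
  Let $A$ and $B$ be AW*-algebras.
  \begin{enumerate}[\quad (a)]
  \item The isomorphisms $\Func(C) \cong A_C$ induce a bijection
    $F(\Proj(A)) \cong N(A)$. It turns commeasurability into commutativity, and
    the operations of $F(\Proj(A))$ into those of $A$.
  \item If $h \colon \Proj(A) \to \Proj(B)$ is a morphism in $\cOML$, then these
    bijections turn $Fh$ into the unique piecewise $*$-homomorphism extending
    $h$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The isomorphisms are compatible with inclusions, so they induce a function
  $F(\Proj(A)) \to N(A)$. Commuting normal elements lie in a common masa, and
  hence in a common $A_C$. This gives all of (a) except injectivity, for which
  it suffices to show $A_C \cap A_D \subseteq A_{C \cap D}$.

  The C*-algebra $A_C \cap A_D$ is spanned by its elements $a$ with
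  $0 \leq a \leq 1$. For such $a$ and $\lambda \in \R$, the projection
  $p_\lambda=\RP((a-\lambda)_+)$ lies in $C \cap D$ by Lemma~\ref{lem:support}.
  It satisfies $(a-\lambda)_+p_\lambda=(a-\lambda)_+$ and
  $p_\lambda(a-\lambda)_-=0$. As a function on the Stone space of $C$, it is
  therefore $1$ where $a>\lambda$ and $0$ where $a<\lambda$. Hence
  $\|a-\frac1n\sum_{k=1}^n p_{k/n}\| \leq \frac1n$ for all $n$, and
  $a \in A_{C \cap D}$.

  For (b), the restriction of $Fh$ to a masa $A_C$ is by definition a
  $*$-homomorphism $A_C \to B_{h(C)}$ that agrees with $h$ on $C$. There is at
  most one such $*$-homomorphism into $B$, because $C$ spans a dense subspace
  of $A_C$.
\end{proof}

From now on we identify $F(\Proj(A))$ with $N(A)$.

\section{Active lattices}
\label{sec:activelattices}

This section recalls the target category
from~\cite[Definition~3.11]{heunenreyes}, and disposes of the easy half of the
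theorem.

\begin{definition}
  An \emph{active lattice} $(P,G,\cdot)$ is given by:
  \begin{itemize}
  \item an object $P$ of $\cOML$;
  \item a group $G$ whose elements are unitaries of $F(P)$, generated by the
    elements $1-2p$ for $p \in P$, in which two elements commute precisely when
    they are commeasurable, their product then being the one in $F(P)$;
  \item an action of $G$ on $P$ by automorphisms, such that the action on
    $F(P)$ obtained by applying $F$ is conjugation on the subset $G$.
  \end{itemize}
  The morphisms $(P,G,\cdot) \to (P',G',\cdot)$ in the category $\AL$ are those
  morphisms $h \colon P \to P'$ in $\cOML$ for which $Fh$ restricts to a group
  homomorphism $G \to G'$, and $h(u \cdot p)=Fh(u) \cdot h(p)$ for $u \in G$
  and $p \in P$.
\end{definition}

Let $\Sym(A)$ be the group of all finite products of symmetries in $A$. It acts
on $\Proj(A)$ by $u \cdot p=upu^*$.

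\begin{proposition}\label{prop:functor}
  Setting $\ActiveProj(A)=(\Proj(A),\Sym(A),\cdot)$, and restricting morphisms
  to projections, defines a faithful functor
  $\ActiveProj \colon \AWstar \to \AL$.
\end{proposition}
\begin{proof}
  A morphism $g \colon A \to B$ in $\AWstar$ restricts to a morphism $h$ in
  $\cOML$, and $Fh$ is the restriction of $g$ to $N(A)$ by
  Proposition~\ref{prop:normal}(b). Applied to inner automorphisms, this shows
  that $\Sym(A)$ acts on $N(A)$ by conjugation. Together with
  Proposition~\ref{prop:normal}(a), this makes $\ActiveProj(A)$ an active
  lattice. Applied to arbitrary $g$, it shows that $h$ is a morphism in $\AL$.
  Finally, $h$ determines $g$, since projections span a dense subspace of $A$.
\end{proof}

\section{Extending piecewise homomorphisms}
\label{sec:fullness}

This section proves that $\ActiveProj$ is full. We first establish linearity on
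certain subspaces, and then use commutators to spread it to the whole algebra.

For the three lemmas below, fix AW*-algebras $A$ and $B$ and a piecewise
$*$-homomorphism $f \colon N(A) \to N(B)$ satisfying $f(uv)=f(u)f(v)$ for all
$u,v \in \Sym(A)$. Each normal element lies in a masa, so $f$ preserves
unitaries, and
\[
  \|f(x)\| \leq \|x\|, \qquad f(\lambda x)=\lambda f(x), \qquad f(e^x)=e^{f(x)}
\]
for $x \in N(A)$ and $\lambda \in \C$. Extend $f$ to a function $A \to B$ by
\begin{equation}\label{eq:extension}
  f(a+ib)=f(a)+if(b) \qquad \text{for self-adjoint } a,b \in A.
\end{equation}
This agrees with the given values on $N(A)$, since $a$ and $b$ commute when
$a+ib$ is normal. The extension satisfies $\|f(x)\| \leq 2\|x\|$, and respects
adjoints, real scalars, and multiplication by $i$. So it is a bounded linear
map on any $*$-closed subspace on whose self-adjoint elements it is additive.

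\subsection*{Elements anticommuting with a symmetry}

For a symmetry $s \in A$, consider the $*$-closed linear subspace
\[
  V_s=\{x \in A \mid sx=-xs\}.
\]

\begin{lemma}\label{lem:anticommuting}
  The restriction of $f$ to $V_s$ is a bounded linear map.
\end{lemma}
\begin{proof}
  If $a \in V_s$ is self-adjoint, then $(e^{ia}s)^*=se^{-ia}=e^{ia}s$. So
  $e^{ia}s$ is a symmetry, and $e^{ia}=(e^{ia}s)s$ belongs to $\Sym(A)$. Next,
  for $u,v \in \Sym(A)$ the element $v^*u-1$ is normal, whence
  \[
    \|f(u)-f(v)\|=\|f(v)^*f(u)-1\|=\|f(v^*u-1)\| \leq \|v^*u-1\|=\|u-v\|.
  \]
  Now let $a,b \in V_s$ be self-adjoint and $\lambda \in \R$. Taking
  $u=e^{i\lambda a}e^{i\lambda b}$ and $v=e^{i\lambda(a+b)}$ gives
  \[
    \big\|e^{i\lambda f(a)}e^{i\lambda f(b)}-e^{i\lambda f(a+b)}\big\|
    \leq \big\|e^{i\lambda a}e^{i\lambda b}-e^{i\lambda(a+b)}\big\|.
  \]
  As $\lambda \to 0$, the right side is $O(\lambda^2)$, and the left side is
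  $|\lambda|\,\|f(a)+f(b)-f(a+b)\|+O(\lambda^2)$. Hence $f(a+b)=f(a)+f(b)$.
\end{proof}

\subsection*{Commutators}

Although $f$ is not yet known to be linear or continuous, identities of the
following shape can be tested on symmetries.

\begin{lemma}\label{lem:test}
  Let $S \colon A \to B$ and $T \colon B \to B$ be bounded linear maps. If
  $T(f(r))=S(r)$ for every symmetry $r \in A$, then $T(f(x))=S(x)$ for every
  $x \in A$.
\end{lemma}
\begin{proof}
  On a masa, both sides are bounded linear maps, and the symmetries span a
  dense subspace. So the identity holds for self-adjoint $x$, and then for all
  $x$ by~\eqref{eq:extension}.
\end{proof}

Write $[x,y]=xy-yx$. For any $x \in A$ and any symmetry $s$ we have
$s[x,s]=sxs-x=-[x,s]s$, that is, $[x,s] \in V_s$. Thus
Lemma~\ref{lem:anticommuting} shows that $x \mapsto f([x,s])$ is a bounded
linear map on all of $A$.

\begin{lemma}\label{lem:commutators}
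  For symmetries $s,t \in A$ and arbitrary $x \in A$:
  \begin{enumerate}[\quad (a)]
  \item $[f(x),f(s)]=f([x,s])$;
  \item $f(x)f([t,s])=f([xt,s])-f([x,s])f(t)$.
  \end{enumerate}
  In particular, $x \mapsto f(x)f([t,s])$ is linear.
\end{lemma}
\begin{proof}
  In both identities the right side is a bounded linear function of $x$, and
  the left side is a bounded linear function of $f(x)$. By
  Lemma~\ref{lem:test} we may assume that $x=r$ is a symmetry.

  For (a), the unitaries $rs$ and $sr=(rs)^*$ commute, so
  \[
    f([r,s])=f(rs)-f(sr)=[f(r),f(s)].
  \]
  For (b), apply (a) to the elements $rt$, $t$ and $r$:
  \begin{align*}
    f([rt,s]) = [f(r)f(t),f(s)]
    &= f(r)[f(t),f(s)]+[f(r),f(s)]f(t) \\
    &= f(r)f([t,s])+f([r,s])f(t). \qedhere
  \end{align*}
\end{proof}

\subsection*{Fullness}

Suprema of projections now enter for the first time in this section.

\begin{theorem}\label{thm:extension}
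  Let $A$ and $B$ be AW*-algebras. If a piecewise $*$-homomorphism
  $f \colon N(A) \to N(B)$ is multiplicative on $\Sym(A)$ and preserves suprema
  of projections, then it extends to a morphism $A \to B$ in $\AWstar$.
\end{theorem}
\begin{proof}
  Extend $f$ by~\eqref{eq:extension}. Fix self-adjoint $a,b \in A$, and put
  \[
    d=f(a+b)-f(a)-f(b), \qquad
    q=\bigvee\{p \in \Proj(A) \mid d\,f(p)=0\}, \qquad
    z=q^\perp.
  \]
  Since $f$ preserves suprema, \eqref{eq:sup} in $B$ gives $d\,f(q)=0$, that
  is, $d=d\,f(z)$.

  Let $x=[t,s]$ for symmetries $s,t \in A$. Then $d\,f(x)=0$ by
  Lemma~\ref{lem:commutators}. Being skew-adjoint, $x$ lies in a masa $M$. Any
  projection $p=xc$ with $c \in M$ satisfies $d\,f(p)=d\,f(x)f(c)=0$, and hence
  $p \leq q$. So $\RP(x) \leq q$ by Lemma~\ref{lem:support}, and $xz=0$.
  Because symmetries span a dense subspace of $A$, it follows that
  \[
    [y,y']z=0 \qquad \text{for all } y,y' \in A.
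  \]
  Taking $y'=z$ gives $yz=zyz$ for all $y$, and taking adjoints gives $zy=zyz$
  for all $y$. So $z$ is central. Therefore $az$ and $bz$ are self-adjoint, and
  they commute because $[az,bz]=[a,b]z=0$. As $f$ preserves products and sums
  of commuting self-adjoint elements,
  \[
    d=d\,f(z)=f(az+bz)-f(az)-f(bz)=0.
  \]

  Thus $f \colon A \to B$ is a bounded linear map preserving adjoints and the
  unit. The continuous bilinear maps $(x,y) \mapsto f(xy)$ and
  $(x,y) \mapsto f(x)f(y)$ agree on pairs of symmetries, and hence everywhere.
  So $f$ is a $*$-homomorphism, and it preserves suprema of projections by
  assumption.
\end{proof}

\begin{corollary}\label{cor:main}
  The functor $\ActiveProj \colon \AWstar \to \AL$ is full and faithful, and so
  is an equivalence onto a full subcategory of $\AL$.
\end{corollary}
\begin{proof}
  Faithfulness is part of Proposition~\ref{prop:functor}. Let
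  $h \colon \ActiveProj(A) \to \ActiveProj(B)$ be a morphism in $\AL$. By
  Proposition~\ref{prop:normal}, $Fh$ is a piecewise $*$-homomorphism extending
  $h$. By the definition of $\AL$, it is multiplicative on $\Sym(A)$ and
  preserves suprema of projections. Theorem~\ref{thm:extension} extends it to a
  morphism $g \colon A \to B$ in $\AWstar$, and $\ActiveProj(g)=h$.
\end{proof}

This completes the proof of the theorem in the introduction. It did not use the
equivariance of $h$, and a small change shows that most of the group structure
is not needed either.

\begin{remark}
  Theorem~\ref{thm:extension} remains true if multiplicativity on $\Sym(A)$ is
  weakened to $f(rt)=f(r)f(t)$ for \emph{symmetries} $r$ and $t$. Longer
  products occurred only in Lemma~\ref{lem:anticommuting}, which can be proved
  under the weaker hypothesis as follows. As before,
  $\|f(r)-f(t)\| \leq \|r-t\|$. Moreover $f(rtr)f(t)=f((rt)^2)=(f(r)f(t))^2$,
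  so $f(rtr)=f(r)f(t)f(r)$. For self-adjoint $a \in V_s$, the symmetry
  $r_a=e^{ia}s$ satisfies $f(r_a)f(s)=e^{if(a)}$ and $f(s)f(r_a)=e^{-if(a)}$.
  Comparing the symmetries $r_ar_br_a$ and $r_{2a-b}$ therefore gives
  \[
    \big\|e^{if(a)}e^{-if(b)}e^{if(a)}-e^{if(2a-b)}\big\|
    \leq \big\|e^{ia}e^{-ib}e^{ia}-e^{i(2a-b)}\big\|
  \]
  for self-adjoint $a,b \in V_s$. Scaling $a$ and $b$ by $\lambda \to 0$ yields
  $f(2a-b)=2f(a)-f(b)$, which is additivity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{berberian}
S.~K. Berberian, \emph{Baer $*$-rings}, Grundlehren der mathematischen
Wissenschaften, vol.~195, Springer, 1972.

\bibitem{vdbergheunen}
B.~van den Berg and C.~Heunen, \emph{Noncommutativity as a colimit}, Appl.
Categ. Structures \textbf{20} (2012), 393--414.

\bibitem{blackadarrordam}
B.~Blackadar and M.~R{\o}rdam, \emph{On the OpenAI resolution of the quasitrace
problem for C*-algebras}, arXiv:2612.08292, 2026.

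\bibitem{buncewright}
L.~J. Bunce and J.~D.~M. Wright, \emph{The Mackey--Gleason problem}, Bull.
Amer. Math. Soc. (N.S.) \textbf{26} (1992), 288--293.

\bibitem{dye}
H.~A. Dye, \emph{On the geometry of projections in certain operator algebras},
Ann. of Math. (2) \textbf{61} (1955), 73--89.

\bibitem{florifritz}
C.~Flori and T.~Fritz, \emph{(Almost) C*-algebras as sheaves with self-action},
J. Noncommut. Geom. \textbf{11} (2017), 1069--1113, arXiv:1512.01669.

\bibitem{hamhalter}
J.~Hamhalter, \emph{Dye's theorem and Gleason's theorem for AW*-algebras},
J. Math. Anal. Appl. \textbf{422} (2015), 1103--1115, arXiv:1408.4597.

\bibitem{herstein}
I.~N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem{heunenreyes}
C.~Heunen and M.~L. Reyes, \emph{Active lattices determine AW*-algebras},
J. Math. Anal. Appl. \textbf{416} (2014), 289--313, arXiv:1212.5778.

\bibitem{kaplansky}
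I.~Kaplansky, \emph{Projections in Banach algebras}, Ann. of Math. (2)
\textbf{53} (1951), 235--249.

\bibitem{portarecht}
H.~Porta and L.~Recht, \emph{Minimality of geodesics in Grassmann manifolds},
Proc. Amer. Math. Soc. \textbf{100} (1987), 464--466.

\end{thebibliography}

\end{document}
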